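\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\bC{\mathbb{C}}
\def\ran{\mathrm{ran}\,}
\def\lin{\mathrm{span}}

\begin{document}
\baselineskip=15pt

\title{A short proof of the anti Lie-Trotter formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Audenaert and Hiai proved that $Z_p:=(A^{p/2}B^pA^{p/2})^{1/p}$ converges as $p\to\infty$ for all
positive semidefinite matrices $A,B$. We give a half-page proof that uses only Cramer's rule and
dominated convergence. It applies without change to any number of matrices. As by-products we
obtain an explicit formula for the limit, and the convergence of $G_p:=(A^p\,\#\,B^p)^{2/p}$ in
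every dimension.
\end{abstract}

\section{Introduction}

For positive definite matrices $A$ and $B$, the Lie-Trotter formula in its symmetric form reads
$$
\lim_{p\searrow0}(A^{p/2}B^pA^{p/2})^{1/p}=\exp(\log A+\log B),
$$
and $(A^p\,\#\,B^p)^{2/p}$ has the same limit, where $\#$ denotes the geometric mean \cite{PW,KA}.
Audenaert and Hiai \cite{AH} studied
$$
Z_p:=(A^{p/2}B^pA^{p/2})^{1/p},\qquad G_p:=(A^p\,\#\,B^p)^{2/p}
$$
at the other end of the parameter range. Their main result \cite[Theorem 2.5]{AH} says that $Z_p$
converges as $p\to\infty$ for arbitrary $d\times d$ positive semidefinite matrices $A,B$ (written
$A,B\ge0$). They extended this to several matrices, computed the limit in a special case, and
proved that $G_p$ converges when $d=2$.

The proof in \cite{AH} treats eigenvalues and eigenspaces separately. The limiting eigenvalues are
found by log-majorization and antisymmetric tensor powers. At each gap between them, the top
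eigenvector of a tensor power is shown to converge, and a comparison of two metrics on the
Grassmannian turns this into the convergence of a spectral projection. Hiai \cite{Hi} used the same
scheme to determine the limit of $\Phi(A^p)^{1/p}$ for a positive linear map $\Phi$, which
generalizes Kato's theorem \cite{Ka} on $(A^p+B^p)^{1/p}$. Aouichaoui and Lee \cite[Section 6]{AL}
recently obtained further limit theorems by applying the result of \cite{AH} to a unitary dilation.
We know of no proof of that result in the literature other than the original one.

Our proof does not follow the eigenvalues or eigenvectors of $Z_p$ at all. Put
$M_p:=A^{p/2}B^pA^{p/2}$. For fixed $t>0$, the entries of $M_p(t^pI+M_p)^{-1}$ are bounded
quotients of finite sums of exponentials in $p$, so they converge. Integrating over $t$ gives back
$Z_p$, up to a scalar factor tending to $1$. Both ingredients are classical. The first is the
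simplest case of the comparison of orders of growth in \cite{Ha}, and the second is the usual
integral formula for fractional powers \cite[Chapter V]{Bh} after a change of variable. Our
contribution is to combine them. The existence of such limits can also be deduced from Wilkie's deep
theorem \cite{Wi} that the real exponential field is o-minimal, but nothing of that kind is used
here.

Section \ref{sec2} contains the whole proof of the main theorem and depends on no other part of the
paper. The remaining sections are further uses of the method. In Section \ref{sec3} we compute the
limit of $Z_p$, and in Section \ref{sec4} we treat more than two matrices. In Section \ref{sec5} we
prove that $G_p$ converges for every $d$, a question left open in \cite{AH} and again in \cite{Hi}.

\section{Limit of $(A^{p/2}B^pA^{p/2})^{1/p}$ as $p\to\infty$}\label{sec2}

Throughout, $p\ge2$ is a real parameter and $\|\cdot\|$ is the operator norm. An \emph{exponential
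sum} is a function of the form $f(p)=\sum_{j=1}^nc_jr_j^p$ with $c_j\in\bC$ and $r_j>0$. Sums and
products of exponential sums are again exponential sums. If $f$ is not identically zero, then
collecting equal bases and taking the largest one that remains gives $f(p)=(c+o(1))r^p$ as
$p\to\infty$, with $c\ne0$. We call $cr^p$ the \emph{leading term} of $f$.

\begin{lemma}\label{L-2.1}
Let $f,g$ be exponential sums, with $g$ nowhere zero. If $f/g$ is bounded, then it converges as
$p\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv0$. If $cr^p$ and $c's^p$ are the leading terms of $f$ and $g$, then
$f(p)/g(p)=(c/c'+o(1))(r/s)^p$. Boundedness forces $r\le s$, so the limit is $c/c'$ or $0$.
\end{proof}

\begin{lemma}\label{L-2.2}
Let $M_p\ge0$ be $d\times d$ matrices with $\|M_p\|\le L^p$ for a constant $L$, and put
\begin{equation}\label{F-2.1}
R_p(t):=M_p(t^pI+M_p)^{-1},\qquad t>0.
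\end{equation}
If $R_p(t)\to R(t)$ as $p\to\infty$ for almost every $t>0$, then
$M_p^{1/p}\to\int_0^\infty R(t)\,dt$.
\end{lemma}

\begin{proof}
For $x>0$ the substitution $t=xs$ gives
$$
\int_0^\infty\frac{x^p}{t^p+x^p}\,dt=\gamma_px,\qquad\gamma_p:=\int_0^\infty\frac{ds}{1+s^p},
$$
and this identity is trivial for $x=0$. Applying it to the matrix $M_p^{1/p}$ we get
$$
\gamma_pM_p^{1/p}=\int_0^\infty R_p(t)\,dt.
$$
Since $p\ge2$, we have $\|R_p(t)\|\le\min\{1,(L/t)^p\}\le\min\{1,(L/t)^2\}$, and likewise
$1/(1+s^p)\le\min\{1,s^{-2}\}$. By dominated convergence the last integral tends to
$\int_0^\infty R(t)\,dt$, and $\gamma_p\to1$.
\end{proof}

The theorem of Audenaert and Hiai now follows at once.

\begin{thm}\label{T-2.3}
For all $d\times d$ matrices $A,B\ge0$, the matrix $Z_p=(A^{p/2}B^pA^{p/2})^{1/p}$ converges to a
positive semidefinite matrix as $p\to\infty$.
\end{thm}

\begin{proof}
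Let $M_p:=A^{p/2}B^pA^{p/2}$, so that $\|M_p\|\le(\|A\|\,\|B\|)^p$. By the spectral theorem the
entries of $A^{p/2}$ and $B^p$ are exponential sums (zero eigenvalues contribute no term), and
hence so are the entries of $M_p$. Fix $t>0$. By Cramer's rule, each entry of the matrix $R_p(t)$
in \eqref{F-2.1} is an exponential sum divided by the positive exponential sum $\det(t^pI+M_p)$.
These entries are bounded, because $0\le R_p(t)\le I$. So $R_p(t)$ converges by Lemma \ref{L-2.1},
and $Z_p=M_p^{1/p}$ converges by Lemma \ref{L-2.2}. The limit is positive semidefinite since every
$Z_p$ is.
\end{proof}

\section{The explicit form of the limit}\label{sec3}

For an interval $J$, let $\cH_A(J)$ and $\cH_B(J)$ be the corresponding spectral subspaces of $A$
and $B$. For a positive eigenvalue $a$ of $A$, with eigenprojection $P_a$, and for $s\ge0$ define
$$
\cM_a(s):=P_a\bigl(\cH_A([0,a])\cap\cH_B((s,\infty))\bigr),
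$$
and let $F_a(s)$ be the orthogonal projection onto $\cM_a(s)$. Then $F_a$ is a decreasing step
function that jumps only at eigenvalues of $B$ and vanishes for $s\ge\|B\|$. The subspaces
$\cM_a(s)$ are the standard ones describing the relative position of two flags. Identifying a limit
through the growth rates of vectors, as we do below, is in the spirit of Nayak's theorem \cite{Na}
on the limit of $|X^n|^{1/n}$.

\begin{thm}\label{T-3.1}
With $a$ and $b$ running over the distinct positive eigenvalues of $A$ and $B$,
$$
\lim_{p\to\infty}Z_p=\sum_aa\int_0^\infty F_a(s)\,ds
=\sum_{a,b}ab\,\bigl(F_a(b-)-F_a(b)\bigr).
$$
In particular, the limit commutes with $A$.
\end{thm}

\begin{proof}
By Lemma \ref{L-2.2} it is enough to show that $R_p:=R_p(t)$ tends to $\sum_aF_a(t/a)$ for every
$t>0$ that is not one of the products $ab$. Put $X_p:=A^{p/2}B^{p/2}$, so that $M_p=X_pX_p^*$. The
scalar inequality $t^p\mu\le(t^p+\mu)^2$ for $\mu\ge0$ gives $(I-R_p)M_p(I-R_p)\le t^pI$ and
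$R_p^2\le t^{-p}M_p$. That is,
\begin{equation}\label{F-3.1}
\|(I-R_p)X_pz\|\le t^{p/2}\|z\|,\qquad\|R_pz\|\le t^{-p/2}\|X_p^*z\|,\qquad z\in\bC^d.
\end{equation}
Since $R_p$ vanishes on $\ker A$, it remains to consider vectors $x\in\ran P_a$ with $a>0$. Below,
negative powers are taken on the support.

First let $x\in\cM_a(t/a)$, say $x=P_ay$ with $y\in\cH_A([0,a])\cap\cH_B((t/a,\infty))$. The
vectors $z_p:=(aB)^{-p/2}y$ satisfy
$$
t^{p/2}z_p\longrightarrow0,\qquad X_pz_p=(A/a)^{p/2}y\longrightarrow x.
$$
From the first inequality in \eqref{F-3.1} and $\|I-R_p\|\le1$ we get $R_px\to x$.

Next let $x\in\ran P_a$ be orthogonal to $\cM_a(t/a)$. As $x=P_ax$, it is also orthogonal to
$\cH_A([0,a])\cap\cH_B((t/a,\infty))$. Hence $x=y-u$ with $y\in\cH_B([0,t/a])$ and
$u\in\cH_A((a,\infty))$. The vectors $x_p:=x+(A/a)^{-p/2}u$ tend to $x$ and satisfy
$A^{p/2}x_p=a^{p/2}y$. Since $t/a$ is not an eigenvalue of $B$,
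$$
t^{-p/2}X_p^*x_p=(aB/t)^{p/2}y\longrightarrow0.
$$
From the second inequality in \eqref{F-3.1} and $\|R_p\|\le1$ we get $R_px\to0$.
\end{proof}

For example, let $Av_i=a_iv_i$ and $Bw_j=b_jw_j$ for orthonormal bases $\{v_i\}$ and $\{w_j\}$,
where $a_1>\dots>a_d$ and $b_1\ge\dots\ge b_d$. Let $\pi(i)$ be the least $j$ such that
$\lin\{w_1,\dots,w_j\}$ contains a vector orthogonal to $v_1,\dots,v_{i-1}$ but not to $v_i$. For
$a_i>0$, the projection $F_{a_i}(s)$ is $v_iv_i^*$ when $s<b_{\pi(i)}$ and $0$ otherwise. Thus
$$
\lim_{p\to\infty}Z_p=\sum_{i=1}^da_ib_{\pi(i)}v_iv_i^*.
$$
If all leading principal minors of $[v_i^*w_j]$ are non-zero, then $\pi(i)=i$, in agreement with
\cite[Corollary 3.3]{AH}.

\section{Extension to several matrices}\label{sec4}

The particular form of $M_p$ played almost no role in Section \ref{sec2}.

\begin{thm}\label{T-4.1}
If the entries of $M_p\ge0$ are exponential sums, then $M_p^{1/p}$ converges as $p\to\infty$.
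\end{thm}

\begin{proof}
There are $C\ge1$ and $r>0$ such that $\|M_p\|\le Cr^p\le(Cr)^p$. The proof of Theorem \ref{T-2.3}
now applies word for word from ``Fix $t>0$'' on.
\end{proof}

Taking $M_p=X_pX_p^*$ with $X_p=A_1^{p/2}\cdots A_m^{p/2}$, we recover \cite[Theorem 4.3]{AH}.

\begin{cor}\label{C-4.2}
For all $d\times d$ matrices $A_1,\dots,A_m\ge0$, the matrix
$$
\bigl(A_1^{p/2}\cdots A_{m-1}^{p/2}A_m^pA_{m-1}^{p/2}\cdots A_1^{p/2}\bigr)^{1/p}
$$
converges as $p\to\infty$.
\end{cor}

The choices $M_p=A^p+B^p$, $M_p=\Phi(A^p)$ and $M_p=A^p\bigl(\sum_kK_k^*B_k^pK_k\bigr)A^p$ give the
existence of the limits in \cite{Ka}, \cite[Theorem 2.4]{Hi} and \cite[Theorem 6.2]{AL},
respectively.

\section{Limit of $(A^p\,\#\,B^p)^{2/p}$ as $p\to\infty$}\label{sec5}

The geometric mean involves square roots, so we need a larger class of functions. Let $\cC$ be the
ring of germs at $p=\infty$ of continuous complex functions. A non-zero exponential sum has no
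zeros for large $p$, so the quotients of exponential sums form a subfield $\cK$ of $\cC$. Let $\cA$
be the set of elements of $\cC$ that are algebraic over $\cK$. By the basic properties of integral
closure \cite[Corollaries 5.3 and 5.5]{AM}, $\cA$ is a ring, and it contains every element of $\cC$
that is a root of a monic polynomial with coefficients in $\cA$.

The next lemma replaces Lemma \ref{L-2.1}. Facts of this kind are familiar from the theory of Hardy
fields \cite{Ro}, and we include the proof.

\begin{lemma}\label{L-5.1}
The ring $\cA$ is a field, and every bounded $h\in\cA$ converges as $p\to\infty$.
\end{lemma}

\begin{proof}
Let $h\in\cA$. Clearing denominators, we find exponential sums $f_m,\dots,f_n$ and a half-line on
which $h$ is continuous, $f_m$ has no zeros, and
\begin{equation}\label{F-5.1}
h^m(f_m+f_{m+1}h+\dots+f_nh^{n-m})=0.
\end{equation}
Near a zero of $h$ the second factor does not vanish, so $h$ vanishes there identically. The zero
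set of $h$ is therefore open and closed in the half-line. Hence either $h=0$ in $\cC$ or
$1/h\in\cC$. In the second case, dividing \eqref{F-5.1} by $h^n$ shows that $1/h\in\cA$.

Now let $h$ be bounded, and let $r$ be the largest base among the leading terms of the non-zero
$f_k$. Then $f_k(p)/r^p\to c_k$ with the $c_k$ not all zero, and \eqref{F-5.1} gives
$\sum_kc_kh(p)^k\to0$. So the distance from $h(p)$ to the finite set of roots of $\sum_kc_kz^k$
tends to $0$. Being continuous, $h$ converges to one of these roots.
\end{proof}

By Cramer's rule, the inverse of a matrix over $\cA$ that is invertible for large $p$ is again a
matrix over $\cA$. For square roots we use a Cayley-Hamilton device known from continuum mechanics
\cite{HC}.

\begin{lemma}\label{L-5.2}
If $N=N_p\ge0$ has entries in $\cA$, then so does $S:=N^{1/2}$.
\end{lemma}

\begin{proof}
The eigenvalues $s_1\ge\dots\ge s_d$ of $S$ are continuous in $p$ and are roots of the monic
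polynomial $\det(z^2I-N)$, so they belong to $\cA$. Since $\cA$ is a field, there is a $k\ge0$ such
that, for all large $p$, the eigenvalues $s_1,\dots,s_k$ are positive and the others are zero. Write
$$
\prod_{i=1}^k(s_i+z)=q_0(z^2)+zq_1(z^2).
$$
The coefficients of $q_0,q_1$ are non-negative elements of $\cA$, and $q_0(0)>0$, so $q_0(N)$ is
positive definite. The identity $S\prod_{i=1}^k(s_iI-S)=0$ reads $Sq_0(N)=Nq_1(N)$. Hence
$S=Nq_1(N)q_0(N)^{-1}$ has entries in $\cA$.
\end{proof}

\begin{thm}\label{T-5.3}
For all $d\times d$ matrices $A,B\ge0$, the matrix $G_p=(A^p\,\#\,B^p)^{2/p}$ converges as
$p\to\infty$.
\end{thm}

\begin{proof}
After restricting to the range of $A+B$ we may assume that $T:=A^p+B^p$ is invertible for every
$p$. Put $C:=T^{-1/2}A^pT^{-1/2}$, so that $T^{-1/2}B^pT^{-1/2}=I-C$. The geometric mean is
equivariant under invertible congruences, and for commuting matrices it is the square root of the
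product \cite{PW,KA}. Therefore
$$
M_p:=A^p\,\#\,B^p=T^{1/2}(C-C^2)^{1/2}T^{1/2}.
$$
By Lemma \ref{L-5.2} this matrix has entries in $\cA$, and hence so does $R_p(t)$ for each $t>0$.
As $0\le R_p(t)\le I$, Lemma \ref{L-5.1} shows that $R_p(t)$ converges. The monotonicity of $\#$
gives $\|M_p\|\le(\|A\|\,\|B\|)^{p/2}$, so $M_p^{1/p}$ converges by Lemma \ref{L-2.2}. Its square
is $G_p$.
\end{proof}

Unlike Theorem \ref{T-3.1}, this argument does not give a formula for the limit.

\end{document}
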